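\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{When Wilkinson's bus arrives: The QZ algorithm on singular pencils,\\ and weak condition numbers without randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The QZ algorithm usually finds the eigenvalues of a singular matrix pencil, although they are discontinuous functions of the data. The usual explanation is that harmful perturbations are rare. We prove that QZ runs into them nonetheless. On dense, orthogonally invariant random pencils with common null vectors, QZ with rounding to nearest misses every eigenvalue with a probability that stays bounded away from zero as the precision grows. On a family of descriptor pencils it fails even if the rounding errors are independent and continuously distributed. We then show that the accuracy predicted by weak condition numbers can nevertheless be guaranteed. We give a deterministic algorithm that, for every matrix polynomial and under adversarial errors in the data and in the eigensolver, matches the median error of a random perturbation up to a polynomial factor. In addition, we describe an inexpensive modification of QZ that removes the failure.
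\end{abstract}

\section{Introduction}
A \emph{backward stable} algorithm solves a nearby problem exactly. For the eigenvalues of a singular pencil $A-xB$, that is, one with identically zero determinant, this promises nothing: there can be pencils arbitrarily close to the input with entirely different eigenvalues. Wilkinson~\cite{Wil} observed in 1979 that the QZ algorithm~\cite{MS} tends to find the true eigenvalues anyway. De Ter\'an, Dopico and Moro~\cite{DDM} showed that the harmful directions of perturbation form a null set. Lotz and Noferini~\cite{LN} made this quantitative with their \emph{weak condition numbers}, which measure sensitivity after a small set of directions has been discarded. They argued that rounding errors will not land in such a set without a reason, recalling Wilkinson's quip that anyone so unlucky would already have been run over by a bus.

This leaves two questions. Do the rounding errors of QZ really avoid the harmful set? And can the predicted accuracy be guaranteed, without relying on luck? For the first question, consider
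\begin{equation}\label{eq:example}
A=\begin{bmatrix}0&y&0&0\\1&0&0&0\\3&0&3&3\\4&0&4&4\end{bmatrix},\qquad B=\diag(1,1,0,0),\qquad y=\pm1 .
\end{equation}
The finite eigenvalues $\pm\sqrt y$ are simple, and very well conditioned in the weak sense. The start of QZ can be followed by hand. The first rotation, with cosine $3/5$ and sine $4/5$, should annihilate the last row. In exact arithmetic it does, and it leaves a regular leading block with the correct eigenvalues. In IEEE double precision it leaves the number
\[
\mathrm{fl}(4\cdot\mathrm{fl}(3/5))-\mathrm{fl}(3\cdot\mathrm{fl}(4/5))=-2^{-51}
\]
in the last two positions. This later triggers a tiny row rotation, which in turn forces an interchange of two columns. The resulting Hessenberg--triangular form is
\[
\begin{bmatrix}0&0&0&\pm y\\ \ast&\ast&\ast&0\\0&\ast&\ast&0\\0&0&O(u^2)&0\end{bmatrix}
-x\begin{bmatrix}1&0&0&0\\0&0&0&\ast\\0&0&0&\ast\\0&0&0&\ast\end{bmatrix},
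\]
where $u$ is the unit roundoff. The algorithm discards the $(4,3)$ entry and continues with the two diagonal blocks, neither of which contains $y$. It returns the same numbers whether the eigenvalues are $\pm1$ or $\pm\mathrm{i}$.

There are two natural objections to this example.
\begin{enumerate}
\item The input is sparse and has integer entries. Perhaps the problem disappears for generic data in a random orthonormal basis.
\item The rounding errors are deterministic. Perhaps the problem disappears if each of them is an independent random variable with a density.
\end{enumerate}
We show that neither change saves the algorithm. The second question, in contrast, has a positive answer. Our contributions are
\begin{enumerate}
\item a proof that, on a dense and orthogonally invariant ensemble, QZ with rounding to nearest loses \emph{all} eigenvalues with a probability that does not vanish with $u$ (Theorem~\ref{thm:dense});
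\item a proof that independent continuous rounding errors do not prevent such a loss (Theorem~\ref{thm:descriptor});
\item a deterministic algorithm that attains the weak error bound in the worst case, up to a polynomial factor, for square matrix polynomials of any rank and eigenvalues of any multiplicity (Theorem~\ref{thm:det});
\item a guarded version of QZ that provably retains the eigenvalues (Proposition~\ref{prop:guard}).
\end{enumerate}

\subsection{Related work}
It is well known that QZ can fail on special singular pencils, such as triangular ones, on which it has nothing to do. In that situation rounding errors are regarded as the cure, whereas in~\eqref{eq:example} they are the cause. The recent survey~\cite[\S14.4.1]{EKN} points out that the theory of~\cite{LN} does not establish the reliability of QZ, because roundoff is not random. Our negative results are consistent with the theorems of~\cite{LN}. They concern the step from those theorems to the algorithm.

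The staircase algorithm~\cite{VD} is deterministic but depends on a sequence of delicate rank decisions~\cite{EM}. The methods of Hochstenbach, Mehl and Plestenjak~\cite{HMP} use the normal rank and a random modification, and Kressner and Plestenjak~\cite{KP} related their accuracy for simple eigenvalues to weak condition numbers. Kressner and \v{S}ain Glibi\'c~\cite{KS} add a Gaussian perturbation above the level of roundoff. Theorem~\ref{thm:det} derandomizes that perturbation. The closest deterministic result we know is Colbrook's pseudospectral shattering~\cite{Col}, which finds a nearby matrix with well separated, well conditioned eigenvalues by increasing a discriminant. It does not address forward errors for singular problems. Our Lemma~\ref{le:maxvol} shares with it, and with maximal volume methods~\cite{GE}, the idea of increasing a polynomial potential by local moves.

The upward movement of zeros on the diagonal of the triangular matrix in QZ was studied for regular pencils by Watkins~\cite{Wat}. The treatment of rounding errors on random data by equidistribution goes back at least to Voevodin~\cite{Voe}.

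\subsection{Organization of the paper}
Section~\ref{sec:weak} introduces a non-asymptotic version of weak conditioning, and Section~\ref{sec:qz} specifies the QZ algorithm. The two failure theorems are proved in Section~\ref{sec:fail}, and the deterministic guarantee in Section~\ref{sec:det}. Section~\ref{sec:guard} describes the guarded algorithm, and Section~\ref{sec:concl} lists what remains open. A lemma on rounding is proved in Appendix~\ref{app}.

\section{Weak conditioning at a finite noise level}\label{sec:weak}
Let $\C_d^{n\times n}[x]$ be the space of $n\times n$ matrix polynomials of degree at most $d\geq1$. It has dimension $N=n^2(d+1)$. We write $\|P\|$ for the Euclidean norm of the coefficients, and $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and Frobenius norms of a matrix. If $P$ has rank $r$ over $\C(x)$, its set of finite eigenvalues is
\[
\Lambda(P)=\{\lambda\in\C:\rank P(\lambda)<r\}.
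\]
We call $P$ regular if $r=n$, and we agree that $\dist(z,\emptyset)=\infty$. Let $G\in\C_d^{n\times n}[x]$ have independent centred complex Gaussian coefficients of variance $1/N$, so that $\Expect\|G\|^2=1$.

\begin{definition}[Weak error]
The \emph{weak error} of $P$ at $z\in\C$, at noise level $\epsilon>0$, is the median
\[
\rho_\epsilon(P,z)=\inf\big\{t\geq0:\ \Prob\{\dist(z,\Lambda(P+\epsilon G))\leq t\}\geq 1/2\big\}.
\]
\end{definition}

To connect this with weak condition numbers, let $\lambda$ be a simple eigenvalue. Let $\gamma_P$ be the maximum of $|w^*P'(\lambda)v|\,(\sum_{j=0}^d|\lambda|^{2j})^{-1/2}$ over unit vectors $v\in\ker P(\lambda)$ and $w\in\ker P(\lambda)^*$. By~\cite[Theorem 3.2 and Corollary 4.2]{LN}, the polynomial $P+\epsilon G$ almost surely has an eigenvalue at distance $\sigma_G\|G\|\epsilon+O(\epsilon^2)$ from $\lambda$, where
\[
\Prob\{\sigma_G>1/\gamma_P\}\leq (n-r)/N\leq 1/8.
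\]
The weak condition numbers are the quantiles of $\sigma_G$. Since $\Prob\{\|G\|\geq2\}\leq1/4$, we get
\begin{equation}\label{eq:first-order}
\rho_\epsilon(P,\lambda)\leq 2\epsilon/\gamma_P\qquad\text{for all sufficiently small }\epsilon.
\end{equation}
In~\eqref{eq:example} we have $1/\gamma_P=\sqrt{10}/2$.

\section{The QZ algorithm and its arithmetic}\label{sec:qz}
We consider real pencils $A-xB$ and two kinds of arithmetic. In \emph{binary arithmetic}, numbers have $p$ significant bits and unrestricted exponents, and $u=2^{-p}$. The input and the result of each operation $+,-,\times,/,\sqrt{\ }$ are rounded to nearest. In \emph{random arithmetic}, the result of each operation is multiplied by its own factor, uniformly distributed in $[1-u,1+u]$ and independent of everything else. In both cases sign changes and interchanges are exact, and annihilated entries are stored as zeros. The algorithm has three phases.

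\paragraph{Phase I: Householder triangularization.} At step $j$, let $b$ be the part of column $j$ of the current $B$ on and below the diagonal. If $b$ is a multiple of $e_1$, nothing is done. Otherwise one computes
\begin{equation}\label{eq:house}
\mu=-\mathrm{sign}(b_1)\Big(\sum_i b_i^2\Big)^{1/2},\qquad \tau=\frac{\mu-b_1}{\mu},\qquad w_1=1,\qquad w_i=\frac{b_i}{b_1-\mu}\quad(i>1).
\end{equation}
Then $b$ is replaced by $\mu e_1$. The corresponding part $a$ of each later column of $B$, and of each column of $A$, is replaced by $a-w\,(\tau(w^Ta))$. We denote the result, and its successors, by $H-xT$.

\paragraph{Phase II: Hessenberg--triangular reduction.} Sweep $j=1,\dots,n-2$ consists of the steps $i=n-1,\dots,j+1$. Step $i$ rotates rows $i,i+1$ to annihilate $h_{i+1,j}$, and then rotates columns $i,i+1$ to annihilate $t_{i+1,i}$. The rotation that annihilates $g$ against $f$ is the identity if $g=0$, and a signed interchange if $f=0\neq g$. Otherwise it has cosine $c=f/\sqrt{f^2+g^2}$ and sine $s=g/\sqrt{f^2+g^2}$.

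We use the standard fact~\cite[Chapter 19]{Hig} that $c$ and $s$ are computed with relative error $O(u)$, so that an updated entry $c\alpha\pm s\alpha'$ has error $O(u)(|c\alpha|+|s\alpha'|)$. We also note that \emph{in Phase II, the first row of $H$ has no influence on $T$ or on the other rows of $H$.}

\paragraph{Phase III: iteration.} Fix $\kappa>0$, and call $h_{j+1,j}$ \emph{negligible} if
\begin{equation}\label{eq:defl}
|h_{j+1,j}|\leq\kappa u|h_{jj}|.
\end{equation}
Our only assumption on this phase is that it deflates. If an entry is negligible at the end of Phase II, then the returned values, of which there are at most $n$, depend on the data only through the two diagonal blocks of $H-xT$ that it separates and the numbers $\|A\|_F,\|B\|_F$. The shifts, the number of iterations and the handling of infinite eigenvalues are arbitrary. We speak of \emph{normwise deflation} if $|h_{j+1,j}|\leq\kappa u\|A\|_F$ already counts as negligible.

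\begin{remark}
For $\kappa\leq1/2$, an entry satisfying~\eqref{eq:defl} passes both the normwise test of Moler and Stewart and the elementwise test adopted in LAPACK 3.9.1. See~\cite{SVL} for these tests, and for a stricter one that we do not consider.
\end{remark}

\section{Probabilistic analysis of the QZ algorithm}\label{sec:fail}
If the backward error of QZ were a uniformly random perturbation of size $O(u)$, then the probability of missing a simple eigenvalue by a fixed distance would tend to zero with $u$. The following theorem shows that it does not. The ensemble is orthogonally invariant, so random changes of orthonormal bases make no difference.

\begin{theorem}\label{thm:dense}
Let $3\leq r<n$ and $A-xB=X(A_0-xB_0)Y^T$. Here $A_0,B_0\in\R^{r\times r}$ are standard Gaussian, $X,Y\in\R^{n\times r}$ are uniformly distributed matrices with orthonormal columns, and all four are independent. There exist $c_0,\eta,p_0>0$, depending only on $n,r,\kappa$, such that for QZ in binary arithmetic of any precision $p\geq p_0$,
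\[
\Prob\{\text{no returned value is within $\eta$ of any eigenvalue of }A-xB\}\geq c_0 .
\]
\end{theorem}

One ingredient of the proof is that cancellation in binary arithmetic can produce an exact zero. When the zeros are already in the input, even continuously distributed errors do not help.

\begin{theorem}\label{thm:descriptor}
Let $n\geq5$ and $B=\diag(I_{n-2},0,0)$. Form $A$ from a standard Gaussian matrix of order $n-1$ by appending $\psi$ times the last column, and then $\phi$ times the last row. Assume that $\phi,\psi\neq0$ and that $|\psi|$ is sufficiently small in terms of $n$ and $\kappa$. Then for QZ with normwise deflation in random arithmetic, and for all sufficiently small $u$,
\[
\Prob\{\text{some returned value is within $\eta$ of }\Lambda(A-xB)\}\leq\omega_0(\eta)\qquad(\eta>0),
\]
where $\omega_0$ does not depend on $u$ and $\omega_0(\eta)\to0$ as $\eta\to0$.
\end{theorem}

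After two preliminary lemmas we prove Theorem~\ref{thm:descriptor}, which displays the mechanism, and then Theorem~\ref{thm:dense}.

\subsection{Probabilistic preliminaries}
The first lemma says that the eigenvalues of a matrix cannot be guessed without its first row.

\begin{lemma}\label{le:blind}
Let $M\in\R^{m\times m}$, $m\geq3$, have $e_1$ as a cyclic vector. Let $y\in\R^{m-1}$ be a random vector that lies in any given affine hyperplane with probability zero. Then
\[
\omega(\eta):=\sup_{z\in\C}\Prob\{M+e_1[\,0\ \ y^T]\text{ has an eigenvalue within $\eta$ of }z\}\longrightarrow0\qquad(\eta\to0).
\]
\end{lemma}

\begin{proof}
Write $M=\left[\begin{smallmatrix}\alpha&a^T\\b&D\end{smallmatrix}\right]$. The characteristic polynomial of the modified matrix is
\[
(\alpha-z)\det(D-zI)-(a+y)^T\adj(D-zI)\,b.
\]
The vector $b$ is cyclic for $D$. In a suitable basis, $b=e_1$ and $D$ is an unreduced Hessenberg matrix, and then the last entry of $\adj(D-zI)b$ is a nonzero constant. So the $y$ for which a given $z$ is an eigenvalue lie in an affine hyperplane. The expected counting measure of the eigenvalues is therefore a finite measure without atoms. For such a measure, the mass of a disc tends to zero with its radius, uniformly in the centre.
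\end{proof}

The hypothesis on $y$ holds if $y$ has a density on an ellipsoid. By polar coordinates, this is almost surely the case when a vector with a density in $\R^{m-1}$ is conditioned on the value of a quadratic polynomial with positive definite quadratic part.

The second lemma says that, with probability bounded below, all intermediate results of a computation are correctly rounded. Consider a straight-line program whose input depends on a parameter $\theta$ in a connected open subset $\Omega$ of a Euclidean space. Let $f(\theta)\in\R^k$ list the exact values of its inputs and of all intermediate results. We assume that $f$ is real analytic, with nonzero divisors and positive radicands. Call $\theta_*\in\Omega$ \emph{generic} if every input, product, quotient and square root is either identically zero on $\Omega$ or nonzero at $\theta_*$.

\begin{lemma}\label{le:snap}
Suppose that $f(\theta_0)\in\Z^k$ for some $\theta_0\in\Omega$, and put $V=\mathrm{span}\{f(\theta)-f(\theta_0):\theta\in\Omega\}$. Let $\theta$ be random, with an almost everywhere positive density on $\Omega$. For every generic $\theta_*$ there are a neighbourhood $\Omega_*$ and a number $\nu>0$ with the following property. If $\Omega'\subseteq\Omega_*$ is open and nonempty, and $\mathcal O\subseteq(-\nu,\nu)^k$ is open and meets $V$, then there are events $\mathcal E_p\subseteq\{\theta\in\Omega'\}$ with $\liminf_{p\to\infty}\Prob(\mathcal E_p)>0$ on which the values $\hat f$ computed in binary arithmetic satisfy
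\[
\hat f=f(\theta)-u\xi\ \text{ for some }\xi\in\mathcal O,\qquad \hat f_j=0\ \text{ whenever }f_j\equiv0.
\]
\end{lemma}

The proof is in Appendix~\ref{app}. It does not require the rounding errors to be asymptotically independent.

\subsection{Proof of Theorem~\ref{thm:descriptor}}
Phase I does nothing. The first step of the first sweep acts on two zero rows of $T$, so its column rotation is the identity. It leaves in position $(n,n-1)$ of $H$ the computed value $e$ of $ca_{n,n-1}-sa_{n-1,n-1}$. This would vanish in exact arithmetic, but $e\neq0$ almost surely.

Almost surely $a_{n-1,1}\neq0$, and then all remaining row rotations of the sweep have $s\neq0$. At step $i=n-2$ we get $t_{i+1,i}\neq0$, while column $i+1$ of $T$ is zero. The column rotation is thus an interchange. This repeats at each step, and carries the original column $n-1$ to position $2$. Afterwards $t_{33},\dots,t_{n-1,n-1}$ are nonzero. The second sweep starts from $h_{n2}=\pm e\neq0$, so by the same argument it carries the original column $n$ to position $3$.

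Apart from interchanges, these two columns have only undergone row rotations. Let $a$ be column $n-1$ of $A$. After the second sweep, columns $2$ and $3$ of $H$ are
\[
\pm Q^Ta+O(u\|a\|)\qquad\text{and}\qquad\pm\psi Q^Ta+O(u|\psi|\|a\|),
\]
with the same orthogonal $Q$ and with constants depending only on $n$. The first of these vanishes below row $3$. The third sweep therefore produces $|h_{43}|=O(u|\psi|\|A\|_F)$, and later sweeps leave this entry alone. It is negligible if $|\psi|$ is small.

Put $y=(a_{12},\dots,a_{1,n-2})^T$. The diagonal blocks of orders $3$ and $n-3$ do not depend on $y$. Condition on all rounding factors, on $\|y\|$, and on the other entries of $A$. The returned values are then fixed. The finite eigenvalues are those of the Schur complement of $a_{n-1,n-1}$ in the original Gaussian matrix. This complement has the form $M+e_1[\,0\ \ y^T]$ with $M$ fixed, and almost surely $e_1$ is cyclic for $M$. By Lemma~\ref{le:blind} and dominated convergence, we can take $\omega_0(\eta)=n\,\Expect[\omega(\eta)]$. \qed

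\subsection{Proof of Theorem~\ref{thm:dense}}
We construct an event on which Phase I produces exact zeros in $T$ but not in $H$. We then show that on this event $h_{32}$ is negligible, and that the diagonal blocks do not determine the eigenvalues. The construction uses two small parameters $0<\delta\leq\beta$. We choose $\beta$ first, then $\delta$, and finally let $u\to0$. In Steps 1--3, implied constants depend only on $n$.

\paragraph{Step 1: the base point.} Almost surely we can write
\[
A-xB=\begin{bmatrix}I_r\\F\end{bmatrix}(A_1-xB_1)\begin{bmatrix}I_r&K\end{bmatrix},
\]
and $(A_1,B_1,F,K)$ has an almost everywhere positive density. Perform the first $r$ Householder steps exactly, using~\eqref{eq:house} even if $b$ is already a multiple of $e_1$. The results are analytic on the open set where each of the $r$ leading entries $b_1$ is positive. Let $\Omega$ be the component of this set that contains the points with $F=0$ and $B_1$ positive diagonal. It places no restriction on $A_1$. On $\Omega$ we have
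\[
Q^TA=\begin{bmatrix}S\\0\end{bmatrix}\begin{bmatrix}I_r&K\end{bmatrix},\qquad
Q^TB=\begin{bmatrix}T_1\\0\end{bmatrix}\begin{bmatrix}I_r&K\end{bmatrix},\qquad S=T_1B_1^{-1}A_1,
\]
where $Q$ is orthogonal and $T_1$ is invertible and upper triangular. We use $\theta=(S,B_1,F,K)$ as coordinates.

Our straight-line program consists of these $r$ steps on $B$, together with the application of only the \emph{first two} reflections to $A$. All its values are integers at $\theta_0=(0,I,0,0)$.

Let $\Omega_0\subset\Omega$ be the connected submanifold on which rows $3,\dots,r$ of $S$ vanish. We claim that generic points are dense in $\Omega_0$. For the operations on $B$ this is clear, since $B$ is unconstrained. Moreover, no entry of any of the $r$ vectors $b$ vanishes identically, as one sees by perturbing one entry below the diagonal of $\left[\begin{smallmatrix}I_r\\0\end{smallmatrix}\right]$. Take a $B$ for which all these entries, and those of $K$, are nonzero. Within $\Omega_0$, any given column of $A$ can be made equal to column $j$ of $B$, for $j=1$ or $j=2$. Then all entries and all products involved in applying the $j$th reflection to that column are nonzero, because $\tau w^Tb=b_1-\mu$. The claim follows by analyticity.

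Choose a generic $\theta_*\in\Omega_0$, at which all entries of the vectors $b$ are nonzero, very close to the point
\[
S=e_2e_1^T,\qquad B_1=\diag(1,1,\beta,\dots,\beta),\qquad F=0,\qquad K=e_1e_1^T.
\]
At that point $T_1=-B_1$. We may therefore assume that near $\theta_*$ the matrices $A,B$ have norm $O(1)$, rows $3,\dots,n$ of $Q^TB$ have norm $O(\beta)$, and
\begin{equation}\label{eq:base}
|S_{21}|>\tfrac12,\qquad |(T_1)_{22}|>\tfrac12,\qquad |(T_1)_{ii}|>\tfrac\beta2\quad(3\leq i\leq r),\qquad \|Ke_1-e_1\|<\tfrac12 .
\end{equation}
Let $\Omega_*$, $\nu$ and $V$ be as in Lemma~\ref{le:snap}.

\paragraph{Step 2: the outcome of Phase I.} Let $a(\theta)\in\R^{n-2}$ consist of rows $3,\dots,n$ of the first column of $A$ after two reflections. It is a subvector of $f(\theta)$, and $a(\theta_0)=0$. Its values span $\R^{n-2}$. Indeed, take $B_1=I$ and a small $F=[\,0\ \ 0\ \ F']$. As $A_1$ varies, $a(\theta)$ runs through the column space of $\left[\begin{smallmatrix}I_{r-2}\\F'\end{smallmatrix}\right]$, and these spaces span $\R^{n-2}$ because $r\geq3$.

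Let $W(\theta)$ consist of the last $n-r$ rows of the orthogonal matrix of order $n-2$ that applies the remaining reflections. Thus $W(\theta)a(\theta)=0$. By the above, $V$ contains arbitrarily small vectors $\xi$ whose subvector $\xi_a$ satisfies $W(\theta_*)\xi_a\neq0$. Fix $\zeta>0$ and an open set $\mathcal O$ meeting $V$ on which
\[
\|\xi\|_\infty<\min\{\nu,\beta\},\qquad \|W(\theta_*)\xi_a\|>2\zeta.
\]
For small $\delta$, choose a nonempty open set $\Omega'$ within distance $O(\delta)$ of $\theta_*$, whose closure lies in $\Omega_*$ and satisfies the following conditions: rows $3,\dots,r$ of $S$ have norm at most $2\delta$; $|S_{r1}|>\delta$; and no entry of $S[\,I_r\ \ K]$ is zero. Let $\mathcal E_p$ be the events given by the lemma. From now on we work on $\mathcal E_p$.

For small $u$, Phase I takes the branches of our program in its first $r$ steps. The last $n-r$ rows of $T$ are then exactly zero, so the later steps do nothing. Reflections $3,\dots,r$ act on a part of $A$ of norm $O(\delta)$, and so add an error $O(\delta u)$. Hence, at the end of Phase I,
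\begin{equation}\label{eq:phase1}
H=Q^TA+O(\beta u),\qquad T=Q^TB+O(\beta u).
\end{equation}
The last $n-r$ entries of the first column of $H$ form the vector $-uW(\theta)\xi_a+O(\delta u)$. This vector is nonzero once $\delta$ is small enough.

\paragraph{Step 3: the entry $h_{32}$ is negligible.} We follow the common null vector
\[
v=\begin{bmatrix}-Ke_1\\e_1\end{bmatrix}
\]
of $A$ and $B$ through the first sweep. At each column rotation we replace $v$ by $Z^Tv$, where $Z$ is the exact rotation determined by the current $t_{i+1,i}$ and $t_{i+1,i+1}$. Let $H_*$ and $T_*$ denote rows $3,\dots,n$ of $H$ and $T$. By~\eqref{eq:phase1}, initially
\begin{equation}\label{eq:inv}
H_*=O(\delta),\qquad T_*=O(\beta),\qquad H_*v,\ T_*v=O(\beta u),\qquad Hv,\ Tv=O(u).
\end{equation}
These estimates are preserved by computed column rotations and by computed rotations among rows $3,\dots,n$. They are also preserved by changes of size $O(u)$ in $v$.

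The steps $i>r$ act on zero rows of $T$ and have trivial column rotations. By Step 2, they leave $h_{r+1,1}\neq0$. Now let $2\leq i\leq r$, and suppose that $v$ is supported on its first $i+1$ coordinates, as it is for $i=r$. The row rotation of step $i$ creates $t_{i+1,i}=-st_{ii}(1+O(u))$, where $t_{ii}$ is the value from Phase I. The column rotation then turns $v_{i+1}$ into a number of modulus
\begin{equation}\label{eq:drop}
\frac{|(Tv)_{i+1}|}{(t_{i+1,i}^2+t_{i+1,i+1}^2)^{1/2}},
\end{equation}
with $T$ taken between the two rotations. We estimate this coordinate and then set it to zero, which continues the induction. There are three cases.
\begin{itemize}
\item If $i=r$, then $s$ is tiny but nonzero. Row $r+1$ of $T$ was exactly zero, so it is now $-s$ times the old row $r$, with entrywise relative error $O(u)$. The numerator of~\eqref{eq:drop} is $O(|s|\beta u)$, and the denominator is at least $|s|\beta/3$. The factor $s$ cancels, and the quotient is $O(u)$.
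\item If $3\leq i<r$, the annihilated entry of $H$ has modulus at least $\delta/2$, and the entry above it is $O(\delta)$. So $|s|$ is bounded below, and~\eqref{eq:drop} is again $O(u)$.
\item If $i=2$, then $|s|$ is bounded above and below by constant multiples of $\delta$. As $\delta\leq\beta$, this row rotation also preserves~\eqref{eq:inv}. By~\eqref{eq:base}, the quotient~\eqref{eq:drop} is $O(\beta u/\delta)$. Since $H_*=O(\delta)$, setting $v_3$ to zero leaves $H_*v=O(\beta u)$ and $Hv=O(u/\delta)$.
\end{itemize}
At the end of the sweep, $v=(v_1,v_2,0,\dots,0)^T$ with $|v_1|,|v_2|\in[\frac12,2]$. The first column of $H_*$ is zero, so its second column is $O(\beta u)$. The second sweep therefore gives $|h_{32}|=O(\beta u)$. On the other hand, $h_{21}v_1+h_{22}v_2=O(u/\delta)$ and~\eqref{eq:base} give $|h_{22}|\geq1/10$ for small $u$. Neither entry changes afterwards. Thus~\eqref{eq:defl} holds for $j=2$, provided that $\beta$ was chosen small enough in terms of $n$ and $\kappa$.

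\paragraph{Step 4: the eigenvalues are lost.} From here on, constants may depend on all the choices above, but not on $p$. Put $y=(S_{12},\dots,S_{1r})^T$. Condition on all other coordinates of $\theta\in\Omega$ and on $\|A\|_F$. This fixes $B$, and it fixes rows $2,\dots,n$ of the exact matrix $Q^TA$. We claim that on $\mathcal E_p$ the two diagonal blocks can then take only a bounded number of values.

Consider an entry $h_{ij}$ with $i\geq2$ at the end of Phase I. If $i\leq r$, it is a floating-point number within $O(u)$ of a fixed number that is bounded away from zero. There are boundedly many of these. If $i>r$, it is the difference of two floating-point numbers in the $r$th reflection. Both are within $O(u)$ of
\[
w_{i-r+1}(b_1-\mu)(Q^TA)_{rj}/\mu,
\]
which is bounded away from zero on $\Omega'$. Hence $h_{ij}$ is an integer multiple of $2^{-\ell}u$ for a constant $\ell$. As it is $O(u)$, it too has boundedly many possible values.

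These entries and $B$ determine all rotations of Phase II. They therefore determine the final $T$, the final rows $2,\dots,n$ of $H$, and the vector $v$ from Step 3. The only other entries in the diagonal blocks are
\[
h_{11}=S_{11}+O(u),\qquad h_{12}=-S_{11}v_1/v_2+O(u).
\]
Both are floating-point numbers bounded away from zero, and the claim follows. So, on $\mathcal E_p$, the returned values belong to a list that is fixed by the conditioning and has length at most some constant $C$.

The true eigenvalues are those of $T_1^{-1}S=M+e_1[\,0\ \ y^T]/(T_1)_{11}$, where $M$ is fixed by the conditioning. Almost surely $e_1$ is cyclic for $M$, and $y$ has a conditional density on an ellipsoid. Lemma~\ref{le:blind} gives
\[
\Prob\big(\mathcal E_p\cap\{\text{some returned value is within $\eta$ of an eigenvalue}\}\big)\leq C\,\Expect[\omega(\eta)\mathbf 1_\Omega].
\]
The right-hand side does not depend on $p$, and tends to zero with $\eta$. We finish by choosing $\eta$ so that it is less than $\frac12\liminf_p\Prob(\mathcal E_p)$. \qed

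\begin{remark}
The proof also allows Phase III to use computed Frobenius norms, since these take boundedly many values once the exact norms are fixed. It does use that products and sums are rounded separately, so Theorem~\ref{thm:dense} makes no claim about fused multiply-add.
\end{remark}

\section{Weak condition numbers as worst-case error bounds}\label{sec:det}
We now turn to the second question. An \emph{$\epsilon$-solver} is any procedure that, given $R\in\C_d^{n\times n}[x]$, returns $\Lambda(R+F)$ for some unknown $F\in\C_d^{n\times n}[x]$ with $\|F\|\leq\epsilon$. This is what backward stability provides. We allow an adversary to choose $F$ at each call, and also to corrupt the input.

\begin{theorem}\label{thm:det}
There are an absolute constant $C$ and a deterministic algorithm with the following properties. Given $0<\epsilon\leq1/2$ and $\hat P\in\C_d^{n\times n}[x]$ with $\|\hat P\|\leq1$, it returns the finite eigenvalues $\hat\Lambda$ of a regular matrix polynomial within distance $C(nd)^4\epsilon$ of $\hat P$. For every $P\in\C_d^{n\times n}[x]$ with $\|P-\hat P\|\leq\epsilon$ and every $|z|\leq1$,
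\begin{equation}\label{eq:main}
\min\{1,\dist(z,\hat\Lambda)\}\leq C(nd)^{10}\rho_\epsilon(P,z)+\epsilon.
\end{equation}
The algorithm makes $O(d^2+nd\log(1/\epsilon))$ calls to an arbitrary $\epsilon$-solver. Its remaining work is a number of exact arithmetic operations and comparisons that is polynomial in $n$, $d$ and $\log(1/\epsilon)$.
\end{theorem}

There is no assumption on the rank, on multiplicities or on gaps, and $\epsilon$ need not be small in terms of $P$. Whatever accuracy a random perturbation achieves at a point half of the time is achieved with certainty, up to a polynomial factor, at all points at once. In particular, by~\eqref{eq:first-order}, a simple eigenvalue in the unit disc is computed with error at most
\[
\big(2C(nd)^{10}/\gamma_P+1\big)\,\epsilon
\]
for small $\epsilon$, even when its classical condition number is infinite. Eigenvalues outside the disc are handled by applying the theorem to the reversal $x^d\hat P(1/x)$. As in~\cite{LN}, the output may also contain spurious values.

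The idea is to choose a perturbation that keeps the inverse small on the boundaries of finitely many discs. If such a disc and its surroundings contain no eigenvalue, the inverse is small throughout the disc. We will see that a random perturbation is then also unlikely to have an eigenvalue very close to any given point well inside it.

\subsection{Three estimates for inverses}
We use Bernstein's inequality in the following form: if a polynomial $\phi$ of degree at most $J$ satisfies $|\phi|\leq1$ on the unit circle, then $|\phi'(t)|\leq J\max\{1,|t|\}^{J-1}$.

\begin{lemma}\label{le:maxvol}
Given $M_1,\dots,M_J\in\C^{n\times n}$, one can find a matrix $E$ with entries of modulus at most $1$ such that $\|(M_j+E)^{-1}\|_2\leq11nJ$ for all $j$. The number of operations is polynomial in $n$, $J$ and $\log(2+\max_j\|M_j\|_2)$.
\end{lemma}

\begin{proof}
Let $\Phi(E)=\prod_j\det(M_j+E)$. The polynomial $\Phi(tI)$ is monic of degree $nJ$. By Parseval's identity, $|\Phi(tI)|\geq1$ at some $(nJ+1)$th root of unity. Start from this $E=tI$. As long as it is possible to more than double $|\Phi|$ by replacing one entry of $E$ with an $(8J)$th root of unity, do so. This happens at most $nJ\log_2(n+\max_j\|M_j\|_2)$ times.

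At termination, regard $\Phi$ as a polynomial $\phi$ in the $(k,l)$ entry. It has degree at most $J$. By Bernstein's inequality, its maximum modulus on the unit circle is at most twice that on the $(8J)$th roots of unity, and hence at most $4|\Phi(E)|$. A second application gives $|\phi'(t)|<11J|\Phi(E)|$ for $|t|\leq1+1/J$. So $\phi$ has no zero within distance $1/(11J)$ of $E_{kl}$. But
\[
\det(M_j+E+te_ke_l^T)=\det(M_j+E)\big(1+t\,[(M_j+E)^{-1}]_{lk}\big),
\]
so every entry of every inverse has modulus at most $11J$.
\end{proof}

The next lemma is a crude consequence of the known Bernstein inequalities for rational functions~\cite{BE}. We include a direct proof.

\begin{lemma}\label{le:rational}
Let $f=g/q$, where $g,q$ are polynomials of degree at most $m\geq1$ and $q$ has no zero in $|z|\leq2$. If $|f|\leq1$ at the $(70m)$th roots of unity, then $|f|\leq2$ on the unit disc.
\end{lemma}

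\begin{proof}
Let $\mu=\max_{|z|\leq1}|f|$ and $\mathcal B(z)=z^{m-\deg q}\prod_{q(a)=0}(1-\bar az)/(z-a)$, with zeros counted with multiplicity. The function $f/\mathcal B$ is holomorphic for $|z|\geq1$, including infinity, and $|\mathcal B|=1$ on the unit circle. Thus $|f|\leq\mu|\mathcal B|$ for $|z|\geq1$. Put $h=1/(2m)$. On $|z|=1+h$ we have $|\mathcal B|\leq((1+2h)/(1-h))^m\leq2e$. Cauchy's estimate gives $|f'|\leq11m\mu$ on the unit circle. It follows that $\mu\leq1+11\pi\mu/70\leq1+\mu/2$.
\end{proof}

Put $\mathbb D=\{|z|\leq1+1/d\}$ and $b_0=3\sqrt{d+1}$. Then $\|R(z)\|_2\leq b_0\|R\|$ for all $z\in\mathbb D$ and $R\in\C_d^{n\times n}[x]$. The last lemma passes from one good perturbation to a random one.

\begin{lemma}\label{le:transfer}
Let $\tilde P\in\C_d^{n\times n}[x]$. Suppose that $\|\tilde P(z)-P(z)\|_2\leq a\epsilon$ and $\|\tilde P(z)^{-1}\|_2\leq1/\epsilon$ on a disc $\{|z-z_0|\leq t\}\subseteq\mathbb D$. Then
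\[
\rho_\epsilon(P,z_0)\geq\frac{t}{4b^2L},\qquad\text{where } b=a+3b_0,\quad L=2n\sqrt N.
\]
\end{lemma}

\begin{proof}
The entries of $M=P(z_0)/\epsilon+G(z_0)$ are independent complex Gaussians of variance at least $1/N$. The distance $\Delta_i$ from row $i$ to the span of the other rows therefore satisfies $\Prob\{\Delta_i\leq s\}\leq Ns^2$. Since $\|M^{-1}\|_F^2=\sum_i\Delta_i^{-2}$, a union bound gives $\|M^{-1}\|_2\leq L$ with probability at least $3/4$. Also, $\|G\|\leq3$ with probability at least $8/9$. Both events hold with probability greater than $1/2$, and we assume that they do.

Let $W=P+\epsilon G-\tilde P$, so that $\|W(z)\|_2\leq b\epsilon$ on the disc. The function
\[
X(z)=\tilde P(z)^{-1}(P+\epsilon G)(z)=I+\tilde P(z)^{-1}W(z)
\]
is holomorphic there, with $\|X(z)-I\|_2\leq b$. By the Schwarz lemma, $\|X(z)-X(z_0)\|_2\leq2b|z-z_0|/t$. Moreover, $X(z_0)^{-1}=I-(\epsilon M)^{-1}W(z_0)$ has norm at most $1+bL\leq2bL$. Hence $X(z)$, and with it $(P+\epsilon G)(z)$, is invertible for $|z-z_0|<t/(4b^2L)$.
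\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}
Set
\[
m=nd,\qquad J=140m^2,\qquad \tau=11nJ(b_0+2)\epsilon,\qquad a=n\tau/\epsilon+2b_0,\qquad \Gamma=8b^2L,
\]
with $b$ and $L$ as in Lemma~\ref{le:transfer}. Then $a=O(n^4d^{5/2})$ and $\Gamma=O(n^{10}d^{11/2})$.

A \emph{disc of level $j\geq0$} is a closed disc of radius $r_j=2^{-j}/(4d)$ whose centre lies in $(r_j/2)(\Z+\mathrm i\Z)$ and has modulus at most $1+r_j/2$. For such a disc $D$, the concentric disc $2D$ of twice the radius lies in $\mathbb D$. Every point of the unit disc is within $r_j/2$ of a centre of level $j$.

Fix $P$ as in the theorem. It is used only in the analysis. Call a disc of level $j$ \emph{occupied} if some $z$ with $|z|\leq1$ lies within $r_j/2$ of its centre and satisfies $\Gamma\rho_\epsilon(P,z)<r_j$.

\paragraph{The test.} Given at most $m+1$ discs, place $70m$ equally spaced points on the boundary of each. Add copies of $0$ to obtain exactly $J$ points $z_1,\dots,z_J$. Apply Lemma~\ref{le:maxvol} to the matrices $\hat P(z_k)/\tau$, and call the solver on $\hat P+\tau E$. It returns the eigenvalues of some $\tilde P=\hat P+\tau E+F$. We have
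\[
\sigma_{\min}(\tilde P(z_k))\geq\frac{\tau}{11nJ}-b_0\epsilon=2\epsilon\qquad(1\leq k\leq J).
\]
So $\tilde P$ is regular and has at most $m$ eigenvalues. Furthermore, $\|\tilde P-\hat P\|\leq n\tau+\epsilon$, and $\|\tilde P(z)-P(z)\|_2\leq a\epsilon$ on $\mathbb D$.

A tested disc $D$ \emph{fails} if $2D$ contains no returned eigenvalue. We claim that an occupied disc never fails. Suppose that $D$, of level $j$, fails. After rescaling, Lemma~\ref{le:rational} applies to $w^*\tilde P(z)^{-1}v$ for all unit vectors $v,w$. It gives $\|\tilde P(z)^{-1}\|_2\leq1/\epsilon$ on $D$. Lemma~\ref{le:transfer} with $t=r_j/2$ then gives $\rho_\epsilon(P,z)\geq r_j/\Gamma$ for every $z$ within $r_j/2$ of the centre. Thus $D$ is not occupied.

\paragraph{The algorithm.} We maintain a collection $\mathcal D$, which initially consists of all discs of level $0$. Stage $j=0,1,\dots$ proceeds as follows.
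\begin{enumerate}
\item Go through $\mathcal D$ in order of increasing radius. Select a disc if its double is disjoint from the doubles of those already selected. Stop at the end of the list, or when $m+1$ discs have been selected.
\item Test the selected discs. If one of them fails, delete it from $\mathcal D$ and return to step 1.
\item Let $\hat\Lambda$ be the output of the last test. If $7r_j\leq\epsilon$, return $\hat\Lambda$. Otherwise add to $\mathcal D$ all discs of level $j+1$ whose centres are within $7r_j$ of $\hat\Lambda$, and start the next stage.
\end{enumerate}
There are $O(d^2)$ initial discs and $O(\log(1/\epsilon))$ stages, and each stage adds $O(m)$ discs. Every test deletes a disc or ends a stage. Together with Lemma~\ref{le:maxvol}, this gives the stated cost.

\paragraph{Correctness.} When step 3 is reached, the selected discs have disjoint doubles, each containing a point of $\hat\Lambda$. There are thus at most $m$ of them, and step 1 has gone through all of $\mathcal D$. So the double of any $D\in\mathcal D$ meets the double of a selected disc that is no larger. Consequently,
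\begin{equation}\label{eq:cover}
\text{the centre of each disc of level $i$ in $\mathcal D$ is within $6r_i$ of $\hat\Lambda$.}
\end{equation}

We show by induction that, throughout stage $j$, the collection contains all occupied discs of level at most $j$. This is true initially, and occupied discs are never deleted. Let a disc of level $j+1$ be occupied on account of the point $z$. A disc of level $j$ centred within $r_j/2$ of $z$ is then occupied too. By~\eqref{eq:cover}, $\dist(z,\hat\Lambda)\leq6.5r_j$ at the end of stage $j$. The smaller disc is therefore added in step 3.

Finally, let $|z|\leq1$ and write $\rho=\rho_\epsilon(P,z)$. If $\Gamma\rho\geq r_0$, then $4d\Gamma\rho\geq1$, and~\eqref{eq:main} holds. Otherwise let $i$ be the largest level, not exceeding the last stage, for which $r_i>\Gamma\rho$. Then $r_i\leq2\Gamma\rho$ or $7r_i\leq\epsilon$. A disc of level $i$ centred within $r_i/2$ of $z$ is occupied, so it belongs to the final collection. By~\eqref{eq:cover},
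\[
\dist(z,\hat\Lambda)\leq6.5\,r_i\leq13\,\Gamma\rho+\epsilon.
\]
This proves the theorem. \qed

\section{Guarding the QZ algorithm}\label{sec:guard}
The algorithm of Section~\ref{sec:det} is too expensive for routine use. We now show that a weaker guarantee can be had within QZ itself. The failures in Section~\ref{sec:fail} begin with a zero on the diagonal of $T$, which suggests protecting $\det T$.

By a \emph{step} we mean a rotation of rows $i,i+1$, followed by the column rotation that restores the triangular form of $T$. Rotations have determinant one. Phase II consists of such steps, and single and double shift iterations can be implemented with them. Between steps, entries of $H$ of size $O(u)$ may be set to zero. For $\|A\|_2,\|B\|_2\leq1$, \emph{guarded QZ} follows two rules.
\begin{enumerate}
\item In Phase I, diagonalize $B$ by a backward stable singular value decomposition, and raise all singular values below $u$ to $u$. Never set a diagonal entry of $T$ to zero.
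\item If a step takes $t_{ii},t_{i+1,i+1}$ to $t'_{ii},t'_{i+1,i+1}$, overwrite $t'_{ii}$ with the computed value of $t_{ii}t_{i+1,i+1}/t'_{i+1,i+1}$.
\end{enumerate}
Both devices are familiar elsewhere. Tiny pivots are raised in inverse iteration, and the smaller root of a quadratic is commonly obtained from the product of the roots.

\begin{proposition}\label{prop:guard}
Let $A-xB$ have rank $r=\rank B$, and let $\lambda$ be an eigenvalue. There is a constant $C$, depending on the pencil, with the following property. Run $\ell\geq1$ steps of guarded QZ, where $C\ell u\leq1$, with arbitrary relative errors of size at most $u$ in each operation. Then the eigenvalues $\hat\lambda_1,\dots,\hat\lambda_n$ of the resulting pencil $H-xT$ satisfy
\[
\prod_{j=1}^n|\lambda-\hat\lambda_j|\leq C\,\ell^{\,n-r+1}u.
\]
\end{proposition}

Thus some $\hat\lambda_j$ converges to $\lambda$ as $u\to0$ whenever the number of steps is polylogarithmic in $1/u$. If the other computed values stay away from $\lambda$, the error is $O(\ell^{\,n-r+1}u)$. The hypothesis $\rank B=r$ holds almost surely in Theorem~\ref{thm:dense}. In general it can be arranged by the change of variable that replaces $B$ with $B+\sigma A$, for all but finitely many $\sigma$.

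\begin{proof}
We first check that the second rule is backward stable. Let the diagonal block before a step be $\left[\begin{smallmatrix}a&b\\0&e\end{smallmatrix}\right]$, with $ae\neq0$. The row rotation turns it into
\[
M=\begin{bmatrix}ca(1+O(u))&cb+se+O(u)(|cb|+|se|)\\-sa(1+O(u))&ce-sb+O(u)(|ce|+|sb|)\end{bmatrix},
\]
so $\det M=ae+O(u)(|ae|+|sab|)$. The column rotation yields a new diagonal entry $e'\neq0$, whose modulus is the norm of the second row of $M$ up to a relative error $O(u)$. In particular, $|sa|\leq2|e'|$. The other new diagonal entry is $a'=\det M/e'+O(u\|T\|_2)$. Hence
\[
a'=\frac{ae}{e'}(1+O(u))+O(u\|T\|_2),
\]
and overwriting $a'$ changes $T$ by $O(u\|T\|_2)$.

It follows that $H-xT$ is orthogonally equivalent to a pencil within $O(\ell u)$ of $A-xB$. As $A-\lambda B$ has rank at most $r-1$, we get $|\det(H-\lambda T)|=O((\ell u)^{n-r+1})$. By the first rule, $|\det T|$ is initially at least a constant times $u^{n-r}$. By the second, each step multiplies it by at least $(1-u)^2$. The product in the statement equals $|\det(H-\lambda T)|/|\det T|$, and the bound follows.
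\end{proof}

\section{Conclusions and outlook}\label{sec:concl}
Weak conditioning makes one prediction about a problem and suggests another about the algorithms that solve it. For singular eigenproblems, the two have different fates.
\begin{enumerate}
\item An unstructured algorithm need not avoid a small set of perturbations. A rounding error of size $u$ can trigger a large column rotation, after which a routine deflation discards the eigenvalues. Higher precision and random bases do not make this event negligible.
\item The problem itself is as benign as its weak condition numbers say. Up to a polynomial factor, the median error under random noise is a worst-case bound for a deterministic algorithm that never determines a rank.
\end{enumerate}

Several questions remain. Our proof gives no useful numerical value for $c_0$ in Theorem~\ref{thm:dense}, and we do not know how the failure probability depends on $n$. Both failure theorems concern pencils with constant left and right null vectors. It would be interesting to identify all Kronecker structures for which the failure probability of QZ tends to zero with $u$. Finally, we have not tried to optimize the exponents in Theorem~\ref{thm:det}. It is natural to ask whether its guarantee can be obtained in working precision, at the cost of a few runs of QZ.

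\appendix
\section{Computations in which rounding errors do not accumulate}\label{app}

\begin{proof}[Proof of Lemma~\ref{le:snap}]
Choose $\Omega_*$ with compact closure in $\Omega$, so small that every input, product, quotient and square root that is not identically zero is bounded away from zero on it. Choose a power of two $L\geq1$ with $\|f\|_\infty<L/2$ on $\Omega_*$, and put $\mathcal L=Lu\Z$. Every element of $\mathcal L$ of modulus at most $L$ is a floating-point number. Define
\[
\mathcal E_p=\{\theta\in\Omega':\ f(\theta)=g+u\xi\ \text{ for some }g\in\mathcal L^k,\ \xi\in\mathcal O\}.
\]

We first show that $\hat f=g$ on $\mathcal E_p$, provided that $\nu<1/3$ is small enough. Note that $g_j=0$ whenever $f_j\equiv0$. We argue by induction along the program.
\begin{itemize}
\item If $f_j=f_a\pm f_b$, then $g_a\pm g_b$ belongs to $\mathcal L$ and is within $3\nu u$ of $g_j$. So it equals $g_j$, and the operation is exact.
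\item If $f_j$ is an input, product or quotient that vanishes identically, then by analyticity the input, one factor or the numerator vanishes identically. The computed value is $0=g_j$.
\item In all other cases, the number to be rounded is within $C\nu u$ of $g_j$, and $|g_j|\geq1/C$, where $C$ does not depend on $p$ or on small $\nu$. The floating-point neighbours of $g_j$ are at distance at least $u|g_j|$ from it. For $\nu<1/(2C^2)$, the result is therefore rounded to $g_j$.
\end{itemize}

It remains to bound the probability. Condition on $\theta\in\Omega'$, and consider the random point $2^pf(\theta)/L$ of the torus $\R^k/\Z^k$. Its Fourier coefficient at $h\in\Z^k$ is
\[
\Expect\exp\big(2\pi\mathrm i\,2^p\,h^Tf(\theta)/L\big).
\]
If $h\perp V$, then $h^Tf$ is the constant integer $h^Tf(\theta_0)$, and the coefficient equals $1$ as soon as $2^p\geq L$. Otherwise $h^Tf$ is a nonconstant analytic function. Its gradient is nonzero almost everywhere, so $h^Tf(\theta)$ has a density, and the coefficient tends to zero by the Riemann--Lebesgue lemma. The random point thus converges in distribution to the Haar measure on the closure of the image of $V$ in the torus. The image of $\mathcal O/L$ is an open set that meets this subgroup, and so has positive Haar measure. By the portmanteau theorem, $\liminf_{p\to\infty}\Prob(\mathcal E_p)>0$.
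\end{proof}

\end{document}
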